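# CASIMIR ENERGY IN GENERAL AXIAL GAUGES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maxwell field in a smooth conducting cavity of any shape is quantized with the gauge-averaging term $(n\cdot A)^2/2\alpha$, where $n$ is a smooth static spatial vector field, non-zero almost everywhere. The Casimir energy is proved to take its Lorenz-gauge value for all $\alpha$ if and only if $\operatorname{div}(fn)=0$ has no non-zero square-integrable solution. The condition holds for suitable $n$ in every cavity. It fails for every constant $n$, and for the radial gauge between concentric spheres. The leading change in the heat trace is evaluated for all $n$, and is a non-local integral over flow lines. Finally, a gauge is constructed which is radial near the wall of a conducting sphere and has no ghost modes, but in which the Casimir energy takes every value above Boyer's as $\alpha$ varies.

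---

Axial gauges are attractive because their ghosts decouple [1], but it is not obvious that they remain legitimate in the presence of conductors. Esposito, Kamenshchik and Kirsten recovered Boyer's energy of a spherical shell [2] from the Lorenz-gauge path integral, and posed gauge independence as an open problem [3]. They later reported agreement with the radial axial gauge inside the sphere [4,5]. Vassilevich [6] gave a sufficient condition for gauge independence: the gauge must be attainable in exactly one way, with fixed gauge-invariant boundary conditions. He also exhibited first-order differential gauges which violate it and change the conformal anomaly. Recent comparisons of Coulomb and covariant gauges concern parallel plates [7,8].

Here we obtain a condition that is both necessary and sufficient, for any smooth cavity and any smooth spatial axial vector, and we compute what happens when it fails. The conclusions are labelled (I)–(V) below. Wilson lines are a known obstruction to the axial gauge on a torus [9]. We shall meet this obstruction again, together with a second one due to recurrent flow lines.

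Let $\Omega\subset\mathbb R^3$ be a bounded connected region with smooth boundary. For the moment $n$ need only be bounded, measurable and non-zero almost everywhere. With $L^2(\Omega)$ norms, the gauge-averaged Lagrangian is

$$
\mathcal L=\frac12\|\dot A-\nabla A_0\|^2-\frac12\|\operatorname{curl}A\|^2-\frac s2\|n\cdot A\|^2,\qquad s\equiv\frac1\alpha>0. \tag{1}
$$

As in Ref. [3], $A_0$, the tangential part of $A$ and the ghosts vanish on the wall. Thus $A_0$ and the ghosts lie in $H^1_0$, and $A$ lies in $H_0(\operatorname{curl})$. The further condition $n\cdot A=0$ on the wall [3] does not change the completed space, in which compactly supported fields are dense. The ghost operator is $Q=n\cdot\nabla:H^1_0\to L^2$. We denote by $\Pi$ the orthogonal projector onto

$$
K\equiv(\operatorname{Ran}Q)^\perp=\{f\in L^2:\ \operatorname{div}(fn)=0\text{ as a distribution in }\Omega\}. \tag{2}
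$$

Write $A=u+\nabla\varphi$, where $\varphi\in H_0^1$ and $u$ belongs to the space $\mathcal H$ of divergence-free $L^2$ fields. The form $\|\operatorname{curl}u\|^2$ on $X=\mathcal H\cap H_0(\operatorname{curl})$ defines the Maxwell operator $H$. It has discrete eigenvalues $\omega_k^2$. It is the restriction to the invariant subspace $\mathcal H$ of the vector Laplacian $-\Delta$, with vanishing tangential part and divergence on the wall [10]. In the Lorenz gauge the other modes cancel against the ghosts [3,6], and the zero-point energy is the regularized sum $\frac12\sum\omega_k$.

To find the frequencies of (1), we define the path integral by truncation. Let $u$ range over $X_N\subset X$, and let $\varphi,A_0$ range over $G_N\subset H^1_0$, these being increasing finite-dimensional spaces with dense unions. The variables $A_0-\dot\varphi$ and $\varphi$ enter (1) without time derivatives. Their Gaussian determinants, like the ghost determinant, are independent of $u$ and contribute no frequencies; any kernel of $Q$ is divided out as a gauge volume. Integration over $\varphi$ replaces $\|n\cdot u+Q\varphi\|^2$ by its minimum $\|\Pi_N(n\cdot u)\|^2$, where $\Pi_N$ projects onto $(QG_N)^\perp$. A finite system of oscillators is left.

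The projectors $\Pi_N$ decrease strongly to $\Pi$. The $k$-th squared frequency therefore converges, for every such truncation, to the $k$-th eigenvalue $\omega_k(s)^2$ of

$$
H_s=H+sV,\qquad Vu\equiv n\,\Pi(n\cdot u). \tag{3}
$$

Indeed, the min–max principle gives the lower bound because $\Pi_N\ge\Pi$. For the upper bound, take a fixed $k$-dimensional trial space in some $X_{N_0}$, close to the span of the first $k$ eigenvectors of $H_s$. On its unit sphere the forms converge uniformly.

By Eq. (2), $V$ maps into $\mathcal H$. It is bounded and non-negative, so that $\omega_k(s)\ge\omega_k$. If $K=0$, then $V=0$. If $0\ne f\in K$, then $u=fn$ lies in $\mathcal H$ and $\langle f,n\cdot u\rangle=\int f^2|n|^2>0$, whence $V\ne0$. Moreover, for an orthonormal eigenbasis $v_k$ of $H_s$, the variational principle for sums of eigenvalues gives

$$
\sum_{k\le N}\omega_k(s)^2\ \ge\ \sum_{k\le N}\omega_k^2+s\sum_{k\le N}\langle v_k,Vv_k\rangle . \tag{4}
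$$

Equality of the two spectra thus forces $V=0$, and we have proved:

**(I)** *If $K=0$, the axial and Lorenz gauges have the same frequencies and degeneracies for all $\alpha$. If $K\neq0$, then for each $\alpha$ no frequency is lowered and at least one is raised.*

Imposing $n\cdot A=0$ everywhere cannot help when $K\ne0$. It confines $u$ to a subspace on which $Vu=0$, so that by min–max the frequencies are at least $\omega_k(s)$.

For a ball of radius $R$ and $n=x/|x|$, Eq. (2) makes $r^2f$ independent of $r$. Square integrability at the origin then gives $K=0$, which establishes the conclusion of Refs. [4,5]. The derivation given there needs a correction, however. At real frequency, with $z=\omega r$, $b=\omega R$ and $l\ge1$, its boundary-value problem for the derivative $F$ of the longitudinal mode $c_l$ reads

$$
F''+\Big(1-\frac{l(l+1)}{z^2}\Big)F=\frac C{z^2},\qquad F'(0)=F'(b)=0,\qquad\int_0^bF\,dz=0. \tag{5}
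$$

Let $S(z)=zj_l(z)$, and suppose that $\omega$ is a transverse magnetic frequency, i.e. $S'(b)=0$. Multiplying by $S$ and integrating gives $C\int_0^bz^{-2}S\,dz=0$, while the equation for $S$ gives $l(l+1)\int_0^bz^{-2}S\,dz=\int_0^bS\,dz$. The last integral is positive. Indeed, $1-l(l+1)/z^2$ is increasing, so by Sturm comparison each arch of $|S|$ contains the mirror image of the next [11]. Hence $C=0$, $F$ is a multiple of $S$, and the last condition in (5) gives $F=0$.

Thus no transverse magnetic frequency is an eigenvalue of (5), and the particular solution assumed in Refs. [4,5] does not exist at these frequencies. The correct modes have $C=0$ and $c_l\propto\int_z^bS$. They do not vanish at the origin, and need not do so, because $\nabla Y_{lm}$ is square integrable.

We now express the condition $K=0$ through the flow of $n$. From here on $n$ is smooth on $\overline\Omega$, and its null set of zeros is discarded. Let $x_\tau$ be the orbit through $x$, let $I(x)$ be the maximal interval about $\tau=0$ during which it stays in $\Omega$, and let

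$$
J_\tau(x)=\exp\int_0^\tau(\operatorname{div}n)(x_\sigma)\,d\sigma
$$

be the Jacobian of the flow. A function $f\in L^2$ belongs to $K$ exactly when, for each $\tau$,

$$
f(x_\tau)J_\tau(x)=f(x)\quad\text{for almost all }x\text{ with }\tau\in I(x). \tag{6}
$$

To see this, take a test function $h$ supported in the open set where $\tau\in I(x)$, and put $h_\sigma(x)=h(x_{-\sigma})$. For $\sigma$ between $0$ and $\tau$ one has $\frac{d}{d\sigma}\int fh_\sigma=-\int fQh_\sigma$, which gives both implications. In particular, $K$ is preserved by $f\mapsto|f|$ and by restriction to measurable unions of orbits.

Every $f\in K$ vanishes on the orbits for which $I(x)$ is a half-line. If $I(x)=(-a(x),\infty)$, Eq. (6) shows that $|f|$ has the same integral over each of the disjoint sets $k<a\le k+1$, $k\ge0$. Since $f$ is integrable, these integrals vanish. The opposite half-lines are treated in the same way.

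Two sets remain. The set $\Omega_1$ consists of the closed orbits and the *chords*, i.e. the orbits with bounded $I(x)$, which run from wall to wall. The set $\Omega_2$ consists of the non-closed orbits with $I(x)=\mathbb R$. Accordingly $\Pi$ is an orthogonal sum $P_1+P_2$.

On $\Omega_1$, let $T(x)$ be the duration of the chord, or the least period. For almost every point on a closed orbit, $J_T=1$. In fact, the invariant set where $J_T>1$ has volume $\int J_\tau\,dx$ for every $\tau$, while $J_\tau\to\infty$ on it, so it is null by Fatou's lemma. Time reversal disposes of $J_T<1$. Define

$$
[h](x)\equiv\int h(x_\tau)\,d\tau,\qquad \rho(x)\equiv\int\frac{d\tau}{J_\tau(x)},\qquad dm\equiv\frac{dx}{\rho(x)}, \tag{7}
$$

where $\tau$ runs over $I(x)$ for a chord and over $(-T/2,T/2)$ for a closed orbit. The function $[h]$ is constant on orbits. The chain rule gives $\rho(x_\tau)=J_\tau(x)\rho(x)$, so that the flow preserves $m$. The substitution $(x,\tau)\mapsto(x_\tau,-\tau)$ and the Schwarz inequality then yield

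$$
[1/\rho]=1,\qquad\int h_1[h_2]\,dm=\int[h_1]h_2\,dm,\qquad[h]^2\le[\rho h^2]. \tag{8}
$$

By (8), the map $h\mapsto[h]/\rho$ is symmetric on $L^2(\Omega_1)$ and has norm at most one. Its images satisfy (6), and it fixes every solution of (6) supported in $\Omega_1$. Therefore

$$
P_1h=[h]/\rho\quad\text{on }\Omega_1. \tag{9}
$$

If $\Omega_1$ has positive volume, the restriction of $1/\rho$ to $1/k\le T\le k$ is a non-zero element of $K$ for large $k$. On $\Omega_2$, Eq. (6) says that $f\,dx$ is an invariant measure. We have thus found:

**(II)** *$K=0$ if and only if the chords and closed orbits fill zero volume, and the flow on $\Omega_2$ has no invariant probability measure with square-integrable density.*

Every cavity admits such a gauge. Let $-\Delta\psi=1$ with $\psi=0$ on the wall, and take $n=\nabla\psi$, which is non-zero almost everywhere. For $f\in K$ one has $0=\int|f|Q\psi=\int|f||\nabla\psi|^2$, and hence $f=0$. If this gauge is used inside a spherical shell, and between the shell and a large enclosing sphere, (I) gives Boyer's value. By contrast, a divergence-free $n$ fails in every cavity, since then $1\in K$. This includes all constant vectors.

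To measure the failure, we study

$$
D_s(t)\equiv\operatorname{Tr}\big(e^{-tH}-e^{-tH_s}\big)=t\int_0^sg_t(\sigma)\,d\sigma,\qquad g_t(\sigma)\equiv\operatorname{Tr}\big(Ve^{-tH_\sigma}\big). \tag{10}
$$

Heat traces on invariant functions have been studied for compact isometry groups and Riemannian foliations [12,13]. Our flow need preserve no metric, and we proceed directly.

Two standard facts about the matrix kernel $p_t(x,y)$ of $e^{t\Delta}$ are needed. First, as for any smooth parabolic boundary problem of second order [14],

$$
|p_t(x,y)|\le Ct^{-3/2}e^{-c|x-y|^2/t},\qquad0<t\le1. \tag{11}
$$

Second, on compact subsets of $\Omega\times\Omega$, $p_t$ differs from the free heat kernel by less than any power of $t$ [15]. Here and below, $C$ and $c$ are positive constants depending only on $\Omega$ and $n$.

Let $\gamma$ be an orbit or orbit segment, traversed once, with finite duration $T$ and length $\ell$. Its Wilson-line correlator $W_t(\gamma)\equiv\int_\gamma\int_\gamma dx\cdot p_t(x,y)\,dy$ satisfies

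$$
0\le tW_t(\gamma)\le C\ell\,(1+T)\quad(t\le1),\qquad\lim_{t\to0}4\pi tW_t(\gamma)=\ell. \tag{12}
$$

For the bound, note that the velocity $v=n(x_\tau)$ obeys $|\dot v|\le C|v|$. Hence there is a $\tau_0>0$, common to all orbits, such that $|v-v_0|\le|v_0|/2$ during any time $\tau_0$, where $v_0$ is the initial velocity. On such a piece the coordinate along $v_0$ increases at least one third as fast as arc length. By (11), the integral of $|p_t(x,\cdot)|$ over the piece is at most $C/t$, and $\gamma$ has at most $1+T/\tau_0$ pieces.

For the limit, fix a point $x$ of $\gamma$ other than an end point. Outside a short arc about $x$, the curve stays at positive distance from $x$ and contributes nothing as $t\to0$. On that arc the free kernel gives $(4\pi t)^{-1}(1+o(1))$. Dominated convergence in $x$ completes the proof of (12).

We also need the estimate

$$
\int_{\Omega_1}(1+T)\,dm\ \le\ \int_{\Omega_1}\frac{1+T}{T^2}\,[\rho]\,dm=\int_{\Omega_1}\Big(1+\frac1T\Big)dx<\infty. \tag{13}
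$$

The first two steps follow from (8), with $T=[1]$. For the last, closed orbits have $T\ge\tau_0$. The chords with $T\le1$ are parametrized by their starting point $y\in\partial\Omega$ and by $0<\tau<T$, with bounded Jacobian. Their contribution to $\int dx/T$ is therefore at most a constant times the area of the wall.

Now put $B_th=e^{t\Delta/2}(hn)$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Since $fn\in\mathcal H$ for $f\in K$,

$$
g_t(0)=\|B_t\Pi\|_2^2=\|B_tP_1\|_2^2+\|B_tP_2\|_2^2. \tag{14}
$$

By (8) and (9), $B_tP_1$ has the kernel $\rho(x)^{-1}\int_{\gamma_x}p_{t/2}(z,y)\,dy$, where $\gamma_x$ is the orbit of $x$. The semigroup property gives $\|B_tP_1\|_2^2=\int_{\Omega_1}\rho^{-2}W_t(\gamma_x)\,dx$. Since $\ell=[\,|n|\,]$, Eq. (8) shows that $\int\theta\,\ell\rho^{-2}dx=\int\theta|n|\,dm$ for every $\theta\ge0$ that is constant on orbits. With $\theta=1+T$, Eqs. (12) and (13) provide an integrable majorant. With $\theta=1$, we then obtain

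$$
\lim_{t\to0}4\pi t\,\|B_tP_1\|_2^2=\mathcal A(n)\equiv\int_{\Omega_1}\frac{|n(x)|}{\rho(x)}\,dx<\infty. \tag{15}
$$

No explicit formula for $P_2$ is required. On $L^2(\Omega_2)$ consider the bounded operator

$$
M_Lh(x)=\frac1L\int_0^Lh(x_{-\tau})J_{-\tau}(x)\,d\tau .
$$

Equation (6) gives $M_LP_2=P_2$. If $\gamma_x^L$ is the forward segment of duration $L$ starting at $x$, a change of variables then yields

$$
\|B_tP_2\|_2^2\le\|B_tM_L\|_2^2=\frac1{L^2}\int_{\Omega_2}W_t(\gamma_x^L)\,dx. \tag{16}
$$

By (12), the upper limit of $4\pi t\|B_tP_2\|_2^2$ is at most $\operatorname{vol}(\Omega)\sup|n|/L$. Since $L$ is arbitrary, it vanishes. Hence $4\pi t\,g_t(0)\to\mathcal A(n)$.

It remains to control the dependence on $\sigma$. In an eigenbasis of $H_\sigma$ with eigenvalues $\lambda_k$, Duhamel's formula and convexity of the exponential give

$$
0\le-g_t'(\sigma)=\sum_{i,k}|V_{ik}|^2\int_0^te^{-a\lambda_i-(t-a)\lambda_k}\,da\le t\operatorname{Tr}\big(V^2e^{-tH_\sigma}\big)\le t\|V\|g_t(\sigma). \tag{17}
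$$

The first inequality is strict if $V\neq0$. It follows that $D_s(t)=st\,g_t(0)(1+O(t))$, and we arrive at:

**(III)** *For every smooth cavity and every smooth $n$ that is non-zero almost everywhere,*

$$
\lim_{t\to0}\operatorname{Tr}\big(e^{-tH}-e^{-tH_{1/\alpha}}\big)=\frac{\mathcal A(n)}{4\pi\alpha}. \tag{18}
$$

*The right-hand side is finite. It is positive exactly when the chords and closed orbits fill positive volume.*

For a constant unit vector, $\rho$ is the length of the chord, and in a convex cavity $\mathcal A$ is the area of the shadow cast along $n$. For $n=x/|x|$ between concentric spheres of radii $R<R'$, one finds $\rho=r^2(1/R-1/R')$, so that

$$
\frac{\mathcal A(n)}{4\pi\alpha}=\frac{RR'}{\alpha}. \tag{19}
$$

Integrals of local densities over this region and its walls would give a function of $R$ plus a function of $R'$. The defect (19) is therefore non-local. In particular, the radial gauge works inside Boyer's shell but fails between the shell and the enclosing sphere.

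The constant term of a heat trace drops out of some regularizations of $\frac12\sum\omega_k$ [10], and $\mathcal A$ may vanish although $K\ne0$. A further argument is thus needed for the Casimir energy itself. Suppose that $K\ne0$, and consider

$$
G_s(t)\equiv2D_s(t)-D_{2s}(t)=t\int_0^s\big(g_t(\sigma)-g_t(\sigma+s)\big)\,d\sigma>0. \tag{20}
$$

For $t\le1$, Eq. (17) and the boundedness of $tg_t(0)$ give $G_s(t)\le C\min(s^2t,s)$. For $t\ge1$, one has $G_s(t)\le2\operatorname{Tr}e^{-H}$. Consequently

$$
0<\mathcal E(s)\equiv\frac1{4\sqrt\pi}\int_0^\infty t^{-3/2}G_s(t)\,dt<\infty,\qquad\mathcal E(s)=O(s^{3/2})\ \text{ as }s\to\infty. \tag{21}
$$

The proper-time regularization and the cutoff sum $\frac12\sum\omega e^{-\epsilon\omega}$ both have the form

$$
E_\epsilon(s)=-\frac1{4\sqrt\pi}\int_0^\infty t^{-3/2}w_\epsilon(t)\operatorname{Tr}e^{-tH_s}\,dt. \tag{22}
$$

In the first case $w_\epsilon$ is the indicator function of $t>\epsilon$, and in the second $w_\epsilon=(1-\epsilon^2/2t)e^{-\epsilon^2/4t}$. The Lorenz-gauge value is $E_\epsilon(0)$. Since $w_\epsilon$ is uniformly bounded and tends to one,

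$$
\lim_{\epsilon\to0}\big(2E_\epsilon(s)-E_\epsilon(2s)-E_\epsilon(0)\big)=\mathcal E(s)>0. \tag{23}
$$

The same combination of $\zeta$-functions continues to $-\Gamma(z)^{-1}\int_0^\infty t^{z-1}G_s(t)\,dt$ for $-1<\operatorname{Re}z<0$. Half its value at $z=-1/2$ is again $\mathcal E(s)$.

A counterterm which is a polynomial of fixed degree in $s$ changes (23) by a polynomial with no constant or linear term. By (21), it cannot cancel $\mathcal E$. Together with (I), this proves the criterion announced at the outset:

**(IV)** *With proper-time, exponential-cutoff or $\zeta$-function regularization, the axial-gauge Casimir energy equals the Lorenz-gauge value for all $\alpha>0$ if and only if $K=0$. If $K\ne0$, no counterterm polynomial in $1/\alpha$ restores the equality.*

Last, we show that the failure can occur with a finite energy shift, in a gauge that has no ghost modes. Katok [16] constructed a smooth, area-preserving, ergodic diffeomorphism of the unit disc which agrees with the identity to infinite order on the boundary circle. Extend it by the identity to the disc of radius 2. By Smale's theorem [17] the extension is isotopic to the identity. Its mapping torus is therefore a solid torus, which we embed in $\Omega$.

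Let $n_0$ be the suspension vector field, and let $U$ be the closed solid torus over the unit disc. On $U$ the flow of $n_0$ preserves a smooth positive density $f_0$ and is ergodic. Just outside $U$, it preserves the radial coordinate of the disc.

On the closure of $\Omega\setminus U$, choose a Morse function $\psi$ with $\psi=-1$ on $\partial U$, $\psi=0$ on $\partial\Omega$ and $-1<\psi<0$ in between, all of whose critical points are interior. Since this region is connected, $\psi$ can be chosen without interior local maxima (Ref. [18], Theorem 8.1). By adjusting collars, we make $\psi$ a function of the radial coordinate of the disc near $\partial U$, and of the distance to the wall near $\partial\Omega$. Set

$$
n=\chi n_0+\kappa\nabla\psi. \tag{24}
$$

Here $\chi$ is a smooth cutoff, equal to one near $U$ and supported in $U$ together with its collar. The smooth function $\kappa\ge0$ vanishes exactly on $U$, and equals $1/|\nabla\psi|$ near the wall. Thus $n$ is smooth, has finitely many zeros, and is the unit normal field near the wall.

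Extend $\psi$ by $-1$ in $U$, so that $\psi\in H_0^1$. For $f\in K$,

$$
0=\int|f|Q\psi=\int|f|\,\kappa\,|\nabla\psi|^2,
$$

and hence $f$ is supported in $U$. By (6) and ergodicity, $K$ is the one-dimensional space spanned by $f_0$, extended by zero.

Nevertheless, $Q\varepsilon=0$ has no non-zero solution in $H_0^1$. Outside $U$ the function $\psi$ increases along the flow, so each orbit either reaches the wall or tends to a critical point. The latter orbits lie on stable manifolds of dimension at most two. Since $\varepsilon$ is constant along almost every orbit and vanishes on the wall, it vanishes outside $U$. In $U$ it is constant by ergodicity, and the constant is zero because an $H^1$ function cannot jump across $\partial U$.

Normalize $\|f_0\|=1$ and put $j=f_0n$, so that $Vu=j\langle j,u\rangle$. For $\xi>0$, the standard formula for a rank-one perturbation reads

$$
\prod_k\frac{\omega_k(s)^2+\xi^2}{\omega_k^2+\xi^2}=1+s\,\langle j,(H+\xi^2)^{-1}j\rangle ; \tag{25}
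$$

both sides equal one at $s=0$ and have the logarithmic derivative $\langle j,(H_s+\xi^2)^{-1}j\rangle$. Take logarithms and use $\int_0^\infty\ln\frac{a^2+\xi^2}{b^2+\xi^2}\,d\xi=\pi(a-b)$. All terms being non-negative, we obtain

$$
\frac12\sum_k\big(\omega_k(1/\alpha)-\omega_k\big)=\frac1{2\pi}\int_0^\infty\ln\Big(1+\frac1\alpha\langle j,(H+\xi^2)^{-1}j\rangle\Big)d\xi\ \le\ \frac{\|j\|}{2\sqrt\alpha}. \tag{26}
$$

The sum converges absolutely, so by dominated convergence each of the three regularizations gives this same energy shift. The integral is continuous and strictly decreasing in $\alpha$. It tends to infinity as $\alpha\to0$ and to zero as $\alpha\to\infty$. On using (24) inside a spherical shell, and a gauge with $K=0$ in the surrounding region, we conclude:

**(V)** *Every smooth cavity admits a smooth axial gauge, normal near the wall and without ghost modes, in which the Casimir energy exceeds the Lorenz-gauge value by the finite amount (26). For a conducting spherical shell, every energy larger than Boyer's is obtained in this gauge for exactly one $\alpha>0$.*

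These failures belong to the gauge-averaging prescription and do not indicate any ambiguity in the physical Casimir energy. Each $f\in K$ defines a gauge-invariant observable $\int f\,n\cdot A$, and the averaging term adds a potential for it. The absence of ghost modes, stressed in Refs. [3–5], concerns the kernel of $Q$, whereas gauge independence is decided by the orthogonal complement of its range.

The same analysis provides a remedy for every $n$. If $n\cdot A$ is replaced in (1) by $(1-\Pi)(n\cdot A)$, the infimum over $\varphi$ vanishes and the Maxwell spectrum is recovered. For constant $n$ this subtracts the mean along each chord, in analogy with the modified axial gauge of Ref. [9]. Axial vectors with a time component, and unbounded regions without an enclosing conductor, have not been treated here.

**References**

[1] G. Leibbrandt, *Rev. Mod. Phys.* **59**, 1067 (1987).

[2] T. H. Boyer, *Phys. Rev.* **174**, 1764 (1968).

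[3] G. Esposito, A. Yu. Kamenshchik and K. Kirsten, *Int. J. Mod. Phys.* **A 14**, 281 (1999).

[4] G. Esposito, A. Yu. Kamenshchik and K. Kirsten, "Casimir Energy in Non-Covariant Gauges" (hep-th/0006221).

[5] G. Esposito, A. Yu. Kamenshchik and K. Kirsten, "Casimir Energy in the Axial Gauge" (hep-th/0006220).

[6] D. V. Vassilevich, *Phys. Lett.* **B 421**, 93 (1998) (hep-th/9709182).

[7] F. Canfora et al., "Dynamical Edge Modes in Maxwell Theory from a BRST Perspective, with an Application to the Casimir Energy" (arXiv:2412.04270).

[8] J. Devroe, D. Dudal and S. Stouten, "On the Casimir Effect with Mixed Dynamical Edge Mode and Perfect Electromagnetic Conducting Boundary Conditions" (arXiv:2605.10662).

[9] F. Lenz, H. W. L. Naus and M. Thies, *Ann. Phys. (N.Y.)* **233**, 317 (1994).

[10] F. Bernasconi, G. M. Graf and D. Hasler, *Ann. Henri Poincaré* **4**, 1001 (2003) (math-ph/0302035).

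[11] E. Makai, *Acta Math. Acad. Sci. Hungar.* **3**, 165 (1952).

[12] J. Brüning and E. Heintze, *Invent. Math.* **50**, 169 (1979).

[13] K. Richardson, "Traces of Heat Operators on Riemannian Foliations" (arXiv:0710.1324).

[14] S. D. Eidelman and S. D. Ivasishen, *Trans. Moscow Math. Soc.* **23**, 179 (1970); P. Greiner, *Arch. Rational Mech. Anal.* **41**, 163 (1971).

[15] L. Li and A. Strohmaier, *J. Spectr. Theory* **6**, 903 (2016).

[16] A. Katok, *Ann. Math.* **110**, 529 (1979).

[17] S. Smale, *Proc. Amer. Math. Soc.* **10**, 621 (1959).

[18] J. Milnor, *Lectures on the h-Cobordism Theorem* (Princeton University Press, Princeton, 1965).
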